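\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}

\begin{document}

\title{Rectifiability of surfaces and the measure contraction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider metric measure spaces with a synthetic lower bound on Ricci curvature, in the weak sense of the measure contraction property $\MCP(K,N)$. We prove that if such a space is a topological surface, then its measure is $2$-rectifiable, and almost every point has a unique tangent, which is a normed plane. Nothing is assumed about $N$, densities, branching, or tangents. More generally, every locally planar $\MCP(K,N)$ space is rectifiable. This settles the planar case of the rectifiability problem for $\CD(K,N)$ and $\MCP(K,N)$ spaces. For $\MCP(K,N)$ manifolds, the statement fails in every higher dimension.
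\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lower bounds on Ricci curvature can be imposed on a metric measure space in several ways. The curvature-dimension condition $\CD(K,N)$ of Lott--Villani \cite{LV09} and Sturm \cite{St06} asks for convexity of an entropy along optimal transport. The measure contraction property $\MCP(K,N)$ of Ohta \cite{Oh07} and Sturm \cite{St06} is weaker, and only controls transport towards a single point. The Riemannian condition $\RCD(K,N)$ is stronger, and excludes Finsler geometry.

The infinitesimal structure of $\RCD(K,N)$ spaces is well understood; in particular, they are rectifiable by a theorem of Mondino--Naber \cite{MN19}. That theory rests on the splitting theorem, which is false in the two larger classes. For these, the following problem is long-standing (see the introduction of \cite{MMR25}).

\begin{question}\label{que:main}
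Let $(X,d,\mu)$ satisfy $\CD(K,N)$ or $\MCP(K,N)$. When is $\mu$ rectifiable, and when are the blowups of $X$ normed spaces?
\end{question}

Some hypothesis is needed for $\MCP(K,N)$, since the Heisenberg group satisfies $\MCP(0,5)$ \cite{Ju09}. The known positive results assume that $\mu$ has a prescribed density, and most also assume that blowups are unique. We show that a purely topological hypothesis suffices. The simplest case of our result is the following.

\begin{thm}\label{thm:surface}
Let $(X,d,\mu)$ be an $\MCP(K,N)$ space, for example a $\CD(K,N)$ space, where $K\in\RR$ and $1<N<\infty$. Suppose that $X$ is homeomorphic to a surface, with or without boundary. Then $\mu$ is $2$-rectifiable, and at $\mu$-a.e.\ point all blowups of $X$ are isometric to a single normed plane.
\end{thm}

For every $k\geq 3$ there is an unrectifiable $\MCP(0,k+2)$ space homeomorphic to $\RR^k$ (Example \ref{ex:heis}). Theorem \ref{thm:surface} therefore identifies the manifold dimensions in which the measure contraction property forces rectifiability. We do not resolve Question \ref{que:main} for $\CD(K,N)$ spaces that are not planar.

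Our main theorem does not require $X$ to be a manifold. Call a space \textit{locally planar} if each point has a neighborhood homeomorphic to a subset of $\RR^2$. This class contains the examples of Ketterer--Rajala \cite{KR15}, in which the dimension is not constant.

\begin{thm}\label{thm:main}
Let $(X,d,\mu)$ be a locally planar $\MCP(K,N)$ space. Then there are disjoint Borel sets $R_1$ and $R_2$, whose union has full measure, with the following properties.
\begin{enumerate}[(i)]
\item The measure $\mu|_{R_k}$ is $k$-rectifiable, for $k=1,2$.
\item At each $x\in R_k$, all blowups of $X$ are isometric to a single $k$-dimensional normed space.
\item Each point of $R_1$ is a local cut point of $X$.
\end{enumerate}
\end{thm}

An $\MCP(K,N)$ space is a PI space \cite{EB19}, and so it carries Cheeger's measurable tangent bundle \cite{Ch99}. Theorem \ref{thm:main} is the combination of two results about this bundle. The first makes no use of curvature, and the second makes no use of topology.

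\begin{thm}\label{thm:planar}
Let $(X,d,\mu)$ be a locally planar PI space. Then every chart $U$ has dimension at most $2$, and $\mu|_U$ is $2$-rectifiable when the dimension is $2$.
\end{thm}

\begin{thm}\label{thm:one}
Let $(X,d,\mu)$ be any $\MCP(K,N)$ space, and let $U$ be a chart of dimension $1$. Then $\mu|_U$ is $1$-rectifiable. Almost every point of $U$ is a local cut point at which all blowups of $X$ are isometric to $\RR$.
\end{thm}

Each has a consequence for Hausdorff dimension.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}[(a)]
\item If a locally planar PI space is Ahlfors $Q$-regular and $Q\neq 2$, then its tangent bundle is one-dimensional.
\item If an $\MCP(K,N)$ space has Hausdorff dimension less than $2$, then its measure is $1$-rectifiable.
\end{enumerate}
\end{cor}

\subsection*{Ricci bounds and related prior work}
Magnabosco--Mondino--Rossi \cite{MMR25} proved rectifiability for spaces that have unique blowups, and positive and finite upper and lower $n$-dimensional densities, almost everywhere. They treat $\CD(K,N)$ spaces with $n<5$ and $\MCP(K,N)$ spaces with $n=N$. The restriction $n<5$ can now be dropped, because their conjecture on sub-Finsler Carnot groups has been proved in \cite{Car26}. Li \cite{Li26} showed that an $\MCP(K,N)$ space with finite upper $N$-density is $N$-rectifiable, with no assumption on blowups. For a surface, Li's hypothesis can hold only when $N=2$. In Theorem \ref{thm:main} the parameter $N$ is arbitrary, and both the existence of densities and the uniqueness of blowups are conclusions.

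Low-dimensional $\RCD$ spaces are studied in \cite{KL16, LS23, BD26}. Schultz \cite{Sch21} classified essentially non-branching $\MCP$ spaces that contain an open interval. In Theorem \ref{thm:one}, geodesics may branch and the chart is merely a measurable set.

The closest predecessor of Theorem \ref{thm:planar}, and the starting point of this paper, is the work of David--Kleiner \cite{DK19}. They reach the same conclusion when the \textit{blowups} of $X$ are topological planes, for instance when $X$ is a linearly locally contractible surface. That theorem does not apply to Question \ref{que:main}, for two reasons. The measure contraction property gives no a priori control on the topology of blowups. Also, the theorem says nothing about one-dimensional charts, which can be unrectifiable in planar PI spaces (Example \ref{ex:carpet}).

\subsection*{Remarks on the proof of Theorem \ref{thm:main}}
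The idea we take from \cite{DK19} is that blowups of a chart are Lipschitz quotient mappings, and that planar topology limits how far such mappings can be from injective. There the limitation comes from an argument of Bates--Johnson--Lindenstrauss--Preiss--Schechtman \cite{BJLPS99}, which lifts rays starting from several points of one fiber.

We lift rays in $X$ itself, and from points at different scales. Suppose a chart $\phi$ with values in $\RR^2$ has a sequence $y_k\to x$ with $|\phi(y_k)-\phi(x)|=o(d(y_k,x))$. From each $y_k$ we lift three rays approximately, out to a fixed scale. Three of the resulting tripods end near the same three points, and together they produce a copy of the graph $K_{3,3}$ (Proposition \ref{prop:planar}). This replaces the degree theory and the porosity argument of \cite{DK19}.

For a one-dimensional chart there are two steps. We first show that the tangent bundle of a blowup is again one-dimensional (Proposition \ref{prop:nojump}). This can fail for general PI spaces, as one sees by approximating a plane with fine grids. It follows here from a sharp lower semicontinuity property of slopes (Proposition \ref{prop:lsc}).

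We then show that the blowup is a line (Proposition \ref{prop:line}). Geodesics from a point can change direction, relative to the chart, only at points where the distance function is not differentiable. So the turning should be carried by a null set, whereas Laplacian comparison forces it to be absolutely continuous.

\subsection*{Structure of the paper}
Section \ref{sec:prelims} states the results that we quote. Sections \ref{sec:LQ} and \ref{sec:topology} carry out the planar argument, and Sections \ref{sec:convergence} and \ref{sec:line} treat one-dimensional charts. The results above are deduced in Section \ref{sec:proof}, and Section \ref{sec:examples} shows that they are sharp. The appendix proves the version of Laplacian comparison that we need.

\section{Notation and preliminaries}\label{sec:prelims}

All spaces are complete, separable and connected, and have more than one point. Measures are Borel, have full support, and are finite on bounded sets.

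\subsection{Metric space notions}
Balls $B(x,r)$ are open. We write $\psi_z=d(z,\cdot)$ and
$$\Lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(y,x)}.$$
In a geodesic space, $\Lip\psi_z\equiv 1$.

A point $x$ is a \textit{local cut point} if $V\setminus\{x\}$ is disconnected for all sufficiently small neighborhoods $V$ of $x$. We say that $X$ is \textit{$\lambda$-linearly connected near $x$}, where $\lambda\geq 1$, if any two points $a,a'$ in some neighborhood of $x$ are joined by a path of diameter at most $\lambda d(a,a')$.

\subsection{Metric measure space notions}
A measure is \textit{$k$-rectifiable} if it is absolutely continuous with respect to $\mathcal{H}^k$ and is concentrated on a countable union of Borel sets, each bilipschitz to a subset of $\RR^k$.

We call $\mu$ \textit{locally doubling} if $\mu(B(x,2r))\leq C\mu(B(x,r))$ for all $x$ and all $r\leq r_0$. Let $\phi\colon X\to\RR^n$ be Lipschitz and let $r_j\to0$. If $\mu$ is locally doubling, then a subsequence of
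$$\left(X,\ \frac{d}{r_j},\ \frac{\mu}{\mu(B(x,r_j))},\ x,\ \frac{\phi-\phi(x)}{r_j}\right)$$
converges in the pointed measured Gromov--Hausdorff sense. The limit space $\hat X$ and the limit mapping $\hat\phi$ are called \textit{blowups} at $x$. We always realize such a convergence inside one proper metric space, to which Lipschitz functions are extended.

A \textit{PI space} is a locally doubling space that supports a $(1,p)$-Poincar\'e inequality on balls of radius at most $r_0$, for some $1<p<\infty$. Such a space is linearly connected near each point \cite[Section 17]{Ch99}.

By \cite{Ch99}, a PI space is covered, up to a null set, by countably many disjoint \textit{charts} $(U,\phi)$. Here $U$ is a Borel set of positive measure and $\phi\colon X\to\RR^n$ is Lipschitz; the integer $n\geq1$ is the \textit{dimension} of the chart. Every Lipschitz function $f$ has, at almost every $x\in U$, a unique differential $df(x)\in(\RR^n)^*$ such that $\Lip(f-df(x)\circ\phi)(x)=0$. The cotangent space $T_x^*X=(\RR^n)^*$ has the norm $\|\xi\|=\Lip(\xi\circ\phi)(x)$, so that $\|df\|=\Lip f$ almost everywhere. The tangent space $T_xX=\RR^n$ has the dual norm. The usual product and chain rules hold.

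\begin{thm}\label{thm:facts}
Let $(U,\phi)$ be an $n$-dimensional chart in a PI space $(X,d,\mu)$.
\begin{enumerate}[(a)]
\item\label{fact:submetry} {\rm(\cite[Theorem 1.11]{CKS16}; see also \cite{Da15,Sc16})} For a.e.\ $x\in U$, every blowup $\hat\phi\colon\hat X\to T_xX$ is a submetry: it maps each closed ball onto the closed ball of the same radius about the image of the center.
\item\label{fact:norming} {\rm(\cite[Section 6]{CKS16})} Let $P\subset X$ be countable and dense. For a.e.\ $x\in U$, we have $\|v\|=\sup_{z\in P}|d\psi_z(x)(v)|$ for all $v\in T_xX$. Equivalently, the unit ball of $T_x^*X$ is the closed convex hull of $\{\pm d\psi_z(x):z\in P\}$.
\item\label{fact:harmonic} {\rm(\cite[Theorems 3.7, 6.1 and 10.2]{Ch99})} Let $f\colon X\to\RR$ be Lipschitz. For a.e.\ $x$, every blowup $\hat f$ satisfies $\Lip\hat f=\Lip f(x)$ almost everywhere. Moreover $\hat f$ is $p$-harmonic, meaning that it minimizes $\int(\Lip \hat f)^p$ under compactly supported Lipschitz perturbations.
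\item\label{fact:ac} {\rm(\cite{DMR17})} The measure $\phi_\#(\mu|_U)$ is absolutely continuous with respect to Lebesgue measure.
\end{enumerate}
\end{thm}

\subsection{The measure contraction property}
Since $\MCP(K,N)$ implies $\MCP(K',N)$ for $K'\leq K$, we only consider $K\leq0$. Let $\kappa=\sqrt{-K/(N-1)}$ and $s(r)=\kappa^{-1}\sinh(\kappa r)$, with $s(r)=r$ if $K=0$.

\begin{definition}[\cite{Oh07}]\label{def:MCP}
A length space $(X,d,\mu)$ satisfies $\MCP(K,N)$ if the following holds for every $z\in X$ and every Borel set $A$ with $0<\mu(A)<\infty$. There is a probability measure $\pi$ on constant speed geodesics $\gamma\colon[0,1]\to X$ starting at $z$, under which $\gamma_1$ has law $\mu|_A/\mu(A)$, and such that
\begin{equation}\label{eqn:MCP}
\mu(A)\int F(\gamma_t)\,t\left(\frac{s(t\ell(\gamma))}{s(\ell(\gamma))}\right)^{N-1}d\pi(\gamma)\leq\int F\,d\mu
\end{equation}
for all $t\in(0,1)$ and all Borel $F\geq0$. Here $\ell(\gamma)$ is the length of $\gamma$.
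\end{definition}

Every $\CD(K,N)$ space satisfies $\MCP(K,N)$ \cite{Ra12}. An $\MCP(K,N)$ space is proper and geodesic and satisfies the Bishop--Gromov inequality \cite{Oh07}, and it is a PI space \cite{EB19}. The condition passes to measured Gromov--Hausdorff limits, so blowups satisfy $\MCP(0,N)$ \cite{Oh07,St06}.

Beyond these facts, we use the condition only through the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:laplacian}
Let $(X,d,\mu)$ satisfy $\MCP(K,N)$, and let $z\in X$ and $R>0$. There is a measurable vector field $b$ on $B(z,R)$, with $\|b\|\leq1$ and $d\psi_z(b)=1$ almost everywhere, such that
$$\int du(b)\,d\mu\geq-(N-1)\int u\left(\frac1{\psi_z}+\kappa\right)d\mu$$
for every Lipschitz $u\geq0$ with compact support in $B(z,R)\setminus\{z\}$.
\end{lemma}

\section{Lipschitz quotient mappings}\label{sec:LQ}

\begin{definition}
A Lipschitz mapping $F\colon Y\to\RR^n$ is a \textit{Lipschitz quotient mapping with constant $L\geq 1$}, or is \textit{$L$-LQ}, if for all $a\in Y$ and $v\in\RR^n$ there is $a'\in Y$ with $F(a')=v$ and $d(a,a')\leq L|F(a)-v|$.
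\end{definition}

A submetry onto a norm on $\RR^n$ is $L$-LQ, with $L$ depending on the norm. Composing an $L$-LQ mapping with a coordinate projection gives an $L$-LQ mapping.

In this section and the next, we fix $x\in X$ and $\phi\colon X\to\RR^2$ and assume:
\begin{equation}\label{eqn:standing}
\begin{gathered}
\mu\text{ is locally doubling, and $X$ is $\lambda$-linearly connected near $x$;}\\
\phi\text{ is $1$-Lipschitz, $\phi(x)=0$, and every blowup of $\phi$ at $x$ is $L$-LQ.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:step}
Given $\Lambda\geq1$ and $\delta>0$, the following holds for all sufficiently small $t>0$. If $d(a,x)\leq\Lambda t$ and $|v|\leq2t$, then there is $a'\in X$ with
$$|\phi(a')-v|\leq\delta t\quad\text{and}\quad d(a,a')\leq L|\phi(a)-v|+\delta t.$$
\end{lemma}
\begin{proof}
Suppose this fails for $t_j\to0$, $a_j$ and $v_j$. Pass to a blowup along $t_j$, in such a way that $a_j\to a\in\hat X$ and $v_j/t_j\to v$. Choose $a'\in\hat X$ with $\hat\phi(a')=v$ and $d(a,a')\leq L|\hat\phi(a)-v|$. Any points $a_j'\to a'$ satisfy both inequalities for large $j$, which is a contradiction.
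\end{proof}

For a unit vector $e\in\RR^2$, define the sector
$$S_e=\{v\in\RR^2:|v-te|\leq t/10\text{ for some }t>0\}.$$
Iterating Lemma \ref{lem:step} lets us lift the ray through $e$ across many scales at once.

\begin{lemma}\label{lem:rays}
Let $\eta=(100L^2\lambda)^{-1}$, and let $R>0$ be sufficiently small. Suppose that $0<r=d(y,x)\leq R$ and $|\phi(y)|\leq\eta r$, and let $e$ be a unit vector. Then there are paths $\alpha(y,e)$ and $\beta(y,e)$ in $B(x,6LR)$ such that $\alpha(y,e)$ runs from $y$ to the initial point of $\beta(y,e)$, and:
\begin{enumerate}[(a)]
\item\label{ray:a} every $q\in\alpha(y,e)$ satisfies $d(q,y)\leq 0.06\,r$ and $|\phi(q)|\leq 0.07\,r/L$;
\item\label{ray:b} every $q\in\beta(y,e)$ satisfies $\phi(q)\in S_e$ and $d(q,y)\leq5L|\phi(q)|$;
\item\label{ray:c} the terminal point $q$ of $\beta(y,e)$ satisfies $|\phi(q)-Re|\leq R/40$ and $d(q,x)\leq4LR$.
\end{enumerate}
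\end{lemma}
\begin{proof}
Put $\delta=(40L\lambda)^{-1}$ and $\Lambda=\eta^{-1}+3L$. Take $R$ so small that Lemma \ref{lem:step} holds for $t\leq R$, and linear connectivity holds in $B(x,6LR)$. Let $t_i=(1+\delta)^{-i}R$, and let $I\geq1$ be the largest index with $t_I\geq\eta r$. Then $t_I\leq2\eta r$.

We choose points $q_I,q_{I-1},\dots,q_0$, in this order, so that
\begin{equation}\label{eqn:chain}
|\phi(q_i)-t_ie|\leq\delta t_i\quad\text{and}\quad d(q_i,y)\leq3Lt_i.
\end{equation}
To obtain $q_I$, apply Lemma \ref{lem:step} with $t=t_I$, $a=y$ and $v=t_Ie$, noting that $|\phi(y)-v|\leq2t_I$. Suppose that $q_i$ has been chosen and $i\geq1$. Then $d(q_i,x)\leq r+3Lt_i\leq\Lambda t_i$ and $|\phi(q_i)-t_{i-1}e|\leq2\delta t_i$. So Lemma \ref{lem:step}, with $t=t_i$, gives a point $q_{i-1}$ such that
$$|\phi(q_{i-1})-t_{i-1}e|\leq\delta t_i\quad\text{and}\quad d(q_i,q_{i-1})\leq3L\delta t_i=3L(t_{i-1}-t_i).$$
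This proves \eqref{eqn:chain} for $i-1$. The case $i=0$ of \eqref{eqn:chain} gives \eqref{ray:c}.

Let $\alpha(y,e)$ join $y$ to $q_I$ and have diameter at most $3L\lambda t_I\leq6L\lambda\eta r=0.06\,r/L$. As $|\phi(y)|\leq\eta r\leq 0.01\,r/L$, we obtain \eqref{ray:a}.

Join $q_i$ to $q_{i-1}$ by a path of diameter at most $3L\lambda\delta t_i=\frac3{40}t_i$, and let $\beta(y,e)$ be the concatenation of these paths. A point $q$ on the path starting at $q_i$ satisfies $|\phi(q)-t_ie|\leq t_i/10$ and $d(q,y)\leq4Lt_i$. Since then $|\phi(q)|\geq0.9\,t_i$, this gives \eqref{ray:b}. It also gives $d(q,x)\leq5LR$.
\end{proof}

\section{Topological lemmas}\label{sec:topology}

Planarity enters only through the following form of the fact that $K_{3,3}$ is not a planar graph.

\begin{lemma}\label{lem:K33}
Let $C_1,C_2,C_3,H_1,H_2,H_3$ be pairwise disjoint, path connected subsets of a metric space $V$. Suppose there are nine distinct points $c_{ij}\in C_i$ such that each set $H_j\cup\{c_{ij}\}$ is path connected. Then $V$ does not embed in $\RR^2$.
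\end{lemma}
\begin{proof}
Path connected metric spaces are arcwise connected. Fix $j$, and join $c_{1j}$ to $c_{2j}$ by an arc in $H_j\cup\{c_{1j},c_{2j}\}$. Then join $c_{3j}$ to an interior point of this arc by an arc in $H_j\cup\{c_{3j}\}$, stopping at the first intersection. This gives a tripod that lies in $H_j$ except for its three endpoints $c_{ij}$. Similarly, each $C_i$ contains a finite tree through $c_{i1},c_{i2},c_{i3}$.

The three tripods and the three trees form a finite graph embedded in $V$. Contracting the trees turns it into a subdivision of $K_{3,3}$, so it is not planar.
\end{proof}

\begin{prop}\label{prop:planar}
Assume \eqref{eqn:standing}, and suppose that a neighborhood $V$ of $x$ embeds in $\RR^2$. Then
$$\liminf_{y\to x}\frac{|\phi(y)|}{d(y,x)}>0.$$
\end{prop}
\begin{proof}
Fix $R$ as in Lemma \ref{lem:rays}, so small that $B(x,6LR)$ lies in $V$ and has compact closure. Fix unit vectors $e_1,e_2,e_3$ at mutual angles $2\pi/3$. The sectors $S_{e_j}$ are pairwise disjoint.

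If the conclusion fails, then there are points $y_1,y_2,\dots$ such that the distances $r_i=d(y_i,x)$ satisfy
$$0<r_{i+1}\leq r_i/10,\qquad r_i\leq R,\qquad|\phi(y_i)|\leq\eta r_i.$$
In particular,
\begin{equation}\label{eqn:separated}
d(y_i,y_k)\geq0.9\max(r_i,r_k)\quad\text{for }i\neq k.
\end{equation}
Let $\alpha_{ij}=\alpha(y_i,e_j)$ and $\beta_{ij}=\beta(y_i,e_j)$. After passing to a subsequence, we may assume that for each $j$ the terminal points of $\beta_{1j},\beta_{2j},\beta_{3j}$ are within $R/(40\lambda)$ of each other. From now on, $i\in\{1,2,3\}$. Join the first of these three terminal points to the other two by paths of diameter at most $R/40$, and call the union of the two paths $J_j$. Then $|\phi-Re_j|\leq R/20$ on $J_j$, and so $\phi(J_j)\subset S_{e_j}$.

Let $C_i=\alpha_{i1}\cup\alpha_{i2}\cup\alpha_{i3}$, which is compact and path connected. By Lemma \ref{lem:rays}\eqref{ray:a} and \eqref{eqn:separated}, the sets $C_i$ are pairwise disjoint. They are also disjoint from the sets $J_j$, because $|\phi|\leq0.07R$ on $C_i$.

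Moreover, $C_i$ does not meet $\beta_{kj}$ when $k\neq i$. Indeed, a common point $q$ would satisfy
$$d(y_i,y_k)\leq d(y_i,q)+5L|\phi(q)|\leq0.06\,r_i+0.35\,r_i,$$
contrary to \eqref{eqn:separated}.

The path $\beta_{ij}$ starts in $C_i$ and ends outside it. Let $c_{ij}$ be its position at the last time it lies in $C_i$. Let $H_j$ be the union of $J_j$ with the parts of $\beta_{1j},\beta_{2j},\beta_{3j}$ traversed strictly after these last times. The sets $H_j$ and $H_j\cup\{c_{ij}\}$ are path connected, and $H_j$ is disjoint from $C_1\cup C_2\cup C_3$. Since $\phi$ maps $H_j$ and $c_{ij}$ into $S_{e_j}$, the sets $H_j$ are pairwise disjoint and the nine points $c_{ij}$ are distinct. This contradicts Lemma \ref{lem:K33}.
\end{proof}

\section{Convergence and slopes}\label{sec:convergence}

We turn to the measure contraction property. The next lemma says that a function which increases at nearly the maximal rate along one geodesic has nearly maximal slope, on average, in a tube around that geodesic. It is in the spirit of the excess estimate of Abresch--Gromoll \cite{AG90}.

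\begin{lemma}\label{lem:tube}
Given $N>1$ and $\theta>0$, there are constants $\delta,c>0$ and a continuous function $\Omega\colon\RR^2\to[0,1]$, vanishing on $[2,\infty)\times\RR$, with the following property.

Let $(X,d,\mu)$ satisfy $\MCP(K,N)$ with $-1\leq K\leq0$, and let $0<\rho=d(y,z)\leq1$. Let $f$ be a Lipschitz function with $f(z)=0$ and $f(y)\geq(1-\delta)\rho$, such that
$$|f(a)-f(a')|\leq d(a,a')+\delta\rho\quad\text{for }a,a'\in B(z,3\rho).$$
Then the weight $\omega=\Omega(\psi_z/\rho,f/\rho)$ satisfies
$$\int\omega\,d\mu\geq c\,\mu(B(z,2\rho))\quad\text{and}\quad\int\omega\Lip f\,d\mu\geq(1-\theta)\int\omega\,d\mu.$$
\end{lemma}
\begin{proof}
After rescaling, we may take $\rho=1$. Let $0<\epsilon<1/2$, to be fixed at the end, and let $\delta=\epsilon/4$. Write $\psi=\psi_z$ and $w=\psi-f$. Then $w\geq-\delta$ on $B(z,3)$ and $w(y)\leq\delta$. It follows that $w\leq\epsilon$ on $B(y,\epsilon/4)$. By the Bishop--Gromov inequality,
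$$\mu(B(y,\epsilon/4))\geq c_N\epsilon^N\mu(B(z,2)).$$
Let $M\geq2$ be the least integer with $(2/3)^M\leq c_N\epsilon^N$, so that $M=O(\log(1/\epsilon))$.

Let $\chi$ equal $1$ on $(-\infty,\epsilon]$, equal $0$ on $[2\epsilon,\infty)$, and be affine in between. Put $\Theta(t)=\int_t^\infty\chi$. Then $\Theta(t)\leq3\epsilon\chi(t)$ for $t\geq-\epsilon$.

Let $\zeta(t)$ be the product of $\max(t-1/2,0)^M$ with a smooth nonincreasing function that equals $1$ for $t\leq3/2$ and $0$ for $t\geq2$. Considering separately $t\geq3/4$ and $t\leq3/4$, we see that
\begin{equation}\label{eqn:zeta}
\zeta'\leq4M\zeta+4M\cdot4^{-M}\mathbf{1}_{[0,2)}.
\end{equation}

We will prove the two inequalities for $\omega=\zeta(\psi)\chi(w)$. This suffices, since we may take $\Omega(t,t')=\zeta(t)\chi(t-t')/\max\zeta$. On $B(y,\epsilon/4)$ we have $\omega\geq(3/8)^M$. By the choice of $M$,
\begin{equation}\label{eqn:mass}
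\int\omega\,d\mu\geq(3/8)^Mc_N\epsilon^N\mu(B(z,2))\geq4^{-M}\mu(B(z,2)),
\end{equation}
which is the first inequality.

Let $b$ be given by Lemma \ref{lem:laplacian} on $B(z,3)$, and let $u=\zeta(\psi)\Theta(w)$. Then
$$du(b)=\zeta'(\psi)\Theta(w)-\omega\,(1-df(b)).$$
On the support of $u$ we have $\psi\geq1/2$, and hence $(N-1)(\psi^{-1}+\kappa)\leq3N$. Using Lemma \ref{lem:laplacian}, and then \eqref{eqn:zeta} and \eqref{eqn:mass}, we get
$$\int\omega\,(1-df(b))\,d\mu\leq\int\Theta(w)\big(\zeta'(\psi)+3N\zeta(\psi)\big)\,d\mu\leq3\epsilon(8M+3N)\int\omega\,d\mu.$$
Now $df(b)\leq\Lip f$, and $3\epsilon(8M+3N)\leq\theta$ if $\epsilon$ is small enough.
\end{proof}

For $\CD$ spaces, lower semicontinuity of Sobolev energies under convergence goes back to Gigli--Mondino--Savar\'e \cite{GMS15}; see also \cite{ANRV26}. We need a pointwise statement of this type, with constant exactly $1$.

\begin{prop}\label{prop:lsc}
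Let $(X_j,d_j,\mu_j)$ be $\MCP(K_j,N)$ spaces, with $-1\leq K_j\leq0$, converging in the pointed measured Gromov--Hausdorff sense to $(Y,d,\mu)$. Let $f_j\colon X_j\to\RR$ be uniformly Lipschitz functions converging to $f\colon Y\to\RR$. If $(\Lip f_j)\mu_j$ converges weakly to $g\mu$, then $\Lip f\leq g$ almost everywhere.
\end{prop}
\begin{proof}
Let $y$ be a Lebesgue point of $g$ at which $A=\Lip f(y)>0$. We may assume that
\begin{equation}\label{eqn:almostlip}
\sup_{a,a'\in B(y,5\rho)}\big(|f(a)-f(a')|-A\,d(a,a')\big)=o(\rho)\quad\text{as }\rho\to0.
\end{equation}
Indeed, by the theorems of Egorov and Lusin, almost every $y$ is a density point of a set $G$ on which $\Lip f$ is continuous and the upper limit defining it is uniform. By doubling, each point of $B(y,5\rho)$ is then within $o(\rho)$ of $G$, and \eqref{eqn:almostlip} follows.

Fix $\theta>0$, and take $\delta$, $c$ and $\Omega$ from Lemma \ref{lem:tube}. After replacing $f_j$ and $f$ by their negatives if necessary, there are points $z$, with $\rho=d(y,z)$ arbitrarily small, such that
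$$f(y)-f(z)\geq(1-\delta/2)A\rho.$$
Take such a $z$ with $\rho$ small, and choose $y_j\to y$ and $z_j\to z$. By \eqref{eqn:almostlip}, Lemma \ref{lem:tube} applies to $(f_j-f_j(z_j))/A$, $y_j$ and $z_j$ for all large $j$. The resulting weights have uniformly bounded supports and converge uniformly to a function $\omega$. This function takes values in $[0,1]$ and is supported in $B(y,4\rho)$. In the limit,
$$\int\omega\,d\mu\geq c\,\mu(B(y,\rho))\quad\text{and}\quad\int\omega g\,d\mu\geq(1-\theta)A\int\omega\,d\mu.$$
Let $\rho\to0$. Since $\mu$ is locally doubling and $y$ is a Lebesgue point of $g$, we obtain $g(y)\geq(1-\theta)A$. As $\theta$ was arbitrary, we are done.
\end{proof}

\section{Blowups of one-dimensional charts}\label{sec:line}

\begin{prop}\label{prop:nojump}
Let $U$ be a one-dimensional chart in an $\MCP(K,N)$ space $X$, and let $Y$ be a blowup of $X$ at a density point of $U$. Then $T_y^*Y$ is one-dimensional for almost every $y\in Y$.
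\end{prop}
\begin{proof}
Let $X_j\to Y$ be the rescalings of $X$. Fix $z,z'\in Y$, choose $z_j\to z$ and $z_j'\to z'$, and put $f_j^\pm=\psi_{z_j}\pm\psi_{z_j'}$ on $X_j$. Almost everywhere on $U$, the differentials of $\psi_{z_j}$ and $\psi_{z_j'}$ are unit vectors in a one-dimensional space, so they agree up to sign. Therefore
$$\Lip f_j^++\Lip f_j^-=2\quad\text{a.e.\ on }U.$$
Off $U$ this sum is at most $4$, and the $\mu_j$-measure of the complement of $U$ in any fixed ball tends to $0$. So, along a subsequence, the measures $(\Lip f_j^\pm)\mu_j$ have weak limits whose densities add up to $2$. Proposition \ref{prop:lsc} now gives
$$\|d\psi_z+d\psi_{z'}\|+\|d\psi_z-d\psi_{z'}\|\leq2\quad\text{a.e.\ on }Y.$$

Let $P\subset Y$ be countable and dense, and let $D_y$ be the closure of $\{\pm d\psi_z(y):z\in P\}$. For almost every $y$, we have shown that
\begin{equation}\label{eqn:extreme}
\left\|\frac{\xi+\xi'}2\right\|+\left\|\frac{\xi-\xi'}2\right\|\leq1\quad\text{for all }\xi,\xi'\in D_y.
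\end{equation}
By Theorem \ref{thm:facts}\eqref{fact:norming}, the convex hull of $D_y$ is the unit ball of $T_y^*Y$. Hence $D_y$ contains an extreme point $\xi$ of that ball.

Let $\xi'\in D_y$. The two vectors in \eqref{eqn:extreme} add up to $\xi$, and the sum of their norms is at most $1$. Since $\xi$ is extreme, both are multiples of $\xi$, and so $\xi'$ is as well. Thus $\xi$ spans $T_y^*Y$.
\end{proof}

\begin{prop}\label{prop:line}
Let $(Y,d,\mu)$ be an $\MCP(0,N)$ space whose cotangent spaces are one-dimensional almost everywhere. Let $h\colon Y\to\RR$ be Lipschitz and $p$-harmonic, with $\Lip h=1$ almost everywhere. Then $h$ is an isometric embedding.
\end{prop}
\begin{proof}
For a Lipschitz function $f$, define $\partial f\in L^\infty(\mu)$ by $df=(\partial f)\,dh$. Then $|\partial f|=\Lip f$ almost everywhere. If $u$ is Lipschitz with compact support, then the integral of $|1+t\,\partial u|^p$ over that support is minimal at $t=0$. Hence
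\begin{equation}\label{eqn:divfree}
\int\partial u\,d\mu=0.
\end{equation}

Fix $z\in Y$, and normalize $h$ so that $h(z)=0$. Write $\psi=\psi_z$; we must show that $|h|=\psi$. We have $\partial\psi=\pm1$ almost everywhere. Let $E^\pm=\{\partial\psi=\pm1\}$.

The vector field $b$ of Lemma \ref{lem:laplacian} is determined by the condition $d\psi(b)=1$, and it satisfies $du(b)=\partial\psi\,\partial u$. By \eqref{eqn:divfree}, the integral of $\partial\psi\,\partial u$ equals $-2\int_{E^-}\partial u\,d\mu$. So Lemma \ref{lem:laplacian} says that
$$\int_{E^-}\partial u\,d\mu\leq\frac{N-1}2\int\frac u\psi\,d\mu$$
for all Lipschitz $u\geq0$ with compact support in $Y\setminus\{z\}$. By the Riesz representation theorem and \eqref{eqn:divfree}, there is a signed Radon measure $\nu\leq\frac{N-1}{2\psi}\mu$ on $Y\setminus\{z\}$ such that
\begin{equation}\label{eqn:nu}
\int_{E^-}\partial u\,d\mu=\int u\,d\nu=-\int_{E^+}\partial u\,d\mu
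\end{equation}
for all Lipschitz $u$ with compact support in $Y\setminus\{z\}$.

\begin{claim}\label{claim:singular}
The measure $\nu$ is singular with respect to $\mu$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:singular}]
Let $g$ be the density of the absolutely continuous part of $\nu$. Let $y\neq z$ be a point at which $\psi$ and $h$ are differentiable, $\sigma=\partial\psi(y)=\pm1$, and
\begin{equation}\label{eqn:lebesgue}
|\nu-g(y)\mu|(B_r)=o(\mu(B_r)),\quad\text{where }B_r=B(y,r).
\end{equation}
Almost every point has these properties. We will show that $g(y)=0$.

Put $F=\{\partial\psi=-\sigma\}$, which is one of the sets $E^\pm$, and put
$$w=(\psi-\sigma h)-(\psi-\sigma h)(y).$$
Then $\sup_{B_{2r}}|w|=o(r)$, while $\partial w=-2\sigma$ on $F$. Let $u_r$ be a $(1/r)$-Lipschitz function, with values in $[0,1]$, that equals $1$ on $B_r$ and $0$ off $B_{2r}$. Apply \eqref{eqn:nu} to $u_rw$, and use \eqref{eqn:lebesgue} to bound $|\nu|(B_{2r})$. This gives
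\begin{align*}
2\mu(F\cap B_r)\leq\left|\int_Fu_r\,\partial w\,d\mu\right|&\leq\int|u_rw|\,d|\nu|+\int_F|w\,\partial u_r|\,d\mu\\
&\leq o(r)\left(\mu(B_{2r})+\frac{\mu(F\cap B_{2r})}r\right).
\end{align*}
Set $a(r)=\mu(F\cap B_r)/(r\mu(B_r))$. By doubling, the last estimate becomes
$$a(r)\leq o(1)\,(1+a(2r)).$$
Along $r=2^{-k}$, this shows first that $a(r)$ is bounded, and then that $a(r)\to0$. Applying \eqref{eqn:nu} to $u_r$, we find along the same radii that
$$\left|\int u_r\,d\nu\right|\leq\frac{\mu(F\cap B_{2r})}r=2a(2r)\mu(B_{2r})=o(\mu(B_r)).$$
Together with \eqref{eqn:lebesgue}, this forces $g(y)=0$.
\end{proof}

A singular measure that is bounded above by an absolutely continuous one is nonpositive. Thus $\nu\leq0$, and \eqref{eqn:nu} gives
\begin{equation}\label{eqn:sign}
\pm\int_{E^\pm}\partial u\,d\mu\geq0
\end{equation}
for all Lipschitz $u\geq0$ with compact support in $Y\setminus\{z\}$. For $R,\epsilon>0$, apply this to
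$$u=\max(R-\psi,0)\cdot\max(|\psi\mp h|-\epsilon,0),$$
which vanishes near $z$. On $E^\pm$ we have $\partial(\psi\mp h)=0$ and $\partial\psi=\pm1$. So \eqref{eqn:sign} reads
$$-\int_{E^\pm\cap B(z,R)}\max(|\psi\mp h|-\epsilon,0)\,d\mu\geq0.$$
Since $R$ and $\epsilon$ are arbitrary, $\psi=\pm h$ almost everywhere on $E^\pm$. Hence $|h|=\psi$ almost everywhere, and therefore everywhere.
\end{proof}

\section{Proofs of the theorems and Corollary \ref{cor:main}}\label{sec:proof}

Both halves of the argument yield a pointwise lower bound on a chart. The following standard lemma converts such a bound into rectifiability.

\begin{lemma}\label{lem:pieces}
Let $(U,\phi)$ be a $k$-dimensional chart in a PI space, and suppose that
\begin{equation}\label{eqn:lower}
\liminf_{y\to x}\frac{|\phi(y)-\phi(x)|}{d(y,x)}>0
\end{equation}
for a.e.\ $x\in U$. Then $\mu|_U$ is $k$-rectifiable, and for a.e.\ $x\in U$ every blowup of $X$ at $x$ is isometric to $T_xX$.
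\end{lemma}
\begin{proof}
The closed sets
$$G_i=\{x:|\phi(y)-\phi(x)|\geq d(y,x)/i\text{ whenever }d(y,x)<1/i\}$$
cover almost all of $U$. Split each $U\cap G_i$ into countably many Borel sets of diameter less than $1/i$. The map $\phi$ is bilipschitz on each of these. By Theorem \ref{thm:facts}\eqref{fact:ac}, $\mu|_U$ is $k$-rectifiable.

At a density point $x$ of one of the pieces, doubling shows that the piece has the same blowups as $X$. So every blowup $\hat\phi$ at $x$ is injective. For almost every $x$ it is also a submetry onto $T_xX$, by Theorem \ref{thm:facts}\eqref{fact:submetry}. An injective submetry is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Let $(U,\phi)$ be a chart of dimension $n\geq2$, scaled so that $\phi$ is $1$-Lipschitz. Let $\phi'$ consist of the first two coordinates of $\phi$. By Theorem \ref{thm:facts}\eqref{fact:submetry}, for almost every $x\in U$ there is $L$ such that all blowups of $\phi$ at $x$ are $L$-LQ. The same is then true of $\phi'$. So Proposition \ref{prop:planar} applies to $\phi'-\phi'(x)$, and shows that \eqref{eqn:lower} holds for $\phi'$.

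It follows that each blowup of $\phi'$ at $x$ vanishes only at the base point. If $n\geq3$, this is impossible, because a blowup of $\phi$ takes the value $(0,\dots,0,1)$. Hence $n=2$, and Lemma \ref{lem:pieces} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $(U,\phi)$ be a one-dimensional chart. Let $x$ be a density point of $U$ at which $\Lip\phi(x)>0$, and at which parts \eqref{fact:submetry} and \eqref{fact:harmonic} of Theorem \ref{thm:facts} hold for $\phi$. Almost every point of $U$ qualifies.

Consider any blowup $(Y,\hat\phi)$ at $x$. It satisfies $\MCP(0,N)$, and its cotangent spaces are one-dimensional by Proposition \ref{prop:nojump}. The function $h=\hat\phi/\Lip\phi(x)$ is $p$-harmonic, with $\Lip h=1$ almost everywhere. By Proposition \ref{prop:line}, $h$ is an isometric embedding. It is also surjective, so $Y$ is isometric to $\RR$.

Every sequence of scales tending to $0$ has a subsequence that yields a blowup. Therefore
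$$\lim_{y\to x}\frac{|\phi(y)-\phi(x)|}{d(y,x)}=\Lip\phi(x)>0,$$
and Lemma \ref{lem:pieces} shows that $\mu|_U$ is $1$-rectifiable.

Finally, if $V$ is a small neighborhood of $x$, then $\phi-\phi(x)$ has no zero in $V\setminus\{x\}$. It takes both signs there, since its blowups are onto $\RR$. So $x$ is a local cut point.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:surface}]
A locally planar $\MCP(K,N)$ space is a locally planar PI space, so its charts have dimension $1$ or $2$ by Theorem \ref{thm:planar}. Let $R_k$ be the union of the $k$-dimensional charts, with a suitable null set removed. The assertions about $R_1$ are Theorem \ref{thm:one}. Those about $R_2$ follow from Lemma \ref{lem:pieces}, since \eqref{eqn:lower} was verified in the proof of Theorem \ref{thm:planar}. This proves Theorem \ref{thm:main}.

A surface, with or without boundary, is locally planar and has no local cut points. In that case $R_1$ is empty, which proves Theorem \ref{thm:surface}.
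\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (a), suppose there is a chart of dimension greater than $1$. By Theorem \ref{thm:planar}, there is a bounded set $G$ with $\mu(G)>0$ and $0<\mathcal{H}^2(G)<\infty$. Ahlfors regularity gives $0<\mathcal{H}^Q(G)<\infty$, and so $Q=2$.

For (b), Theorem \ref{thm:facts}\eqref{fact:ac} shows that an $n$-dimensional chart has Hausdorff dimension at least $n$. So all charts are one-dimensional, and Theorem \ref{thm:one} applies.
\end{proof}

\begin{rmk}
Proposition \ref{prop:planar} does not use the Poincar\'e inequality. By \cite[Proposition 3.2]{DK19}, the Lipschitz quotient hypothesis in \eqref{eqn:standing} holds almost everywhere whenever a doubling measure has two $\phi$-independent Alberti representations. For doubling measures, then, linear local contractibility in \cite[Corollary 1.5]{DK19} can be weakened to linear connectivity, and the surface can be replaced by any locally planar space.
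\end{rmk}

\section{Examples}\label{sec:examples}

The first example shows that Theorem \ref{thm:surface} has no analog for manifolds of higher dimension.

\begin{example}\label{ex:heis}
For $k\geq3$, let $X$ be the product of the Heisenberg group with $\RR^{k-3}$, carrying its sub-Riemannian metric and Haar measure. It is homeomorphic to $\RR^k$ and satisfies $\MCP(0,k+2)$ \cite{Ju09,Ri16}. By Pansu's differentiation theorem, no subset of positive measure admits a bilipschitz embedding into a Euclidean space; see \cite{Se96}. Hence the measure is not rectifiable.
\end{example}

The next two examples concern the form of the conclusions.

\begin{example}
Ketterer--Rajala \cite{KR15} construct a closed subset of the plane, with the $\ell^\infty$ metric and a suitable measure, that satisfies $\MCP(0,3)$. It has a one-dimensional part and a two-dimensional part. So both $R_1$ and $R_2$ can have positive measure in Theorem \ref{thm:main}.
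\end{example}

\begin{example}
The Grushin plane, with Lebesgue measure, is a surface satisfying $\MCP(0,5)$ \cite{Ri18}. At points of its singular line it is its own blowup, and near these points $\mathcal{H}^2$ is infinite. So the exceptional null set in Theorem \ref{thm:surface} cannot be omitted.
\end{example}

Finally, the curvature bound cannot be replaced by a Poincar\'e inequality.

\begin{example}\label{ex:carpet}
The thin Loewner carpets of Cheeger and Eriksson-Bique \cite{CE23} are planar PI spaces that are Ahlfors $Q$-regular with $1<Q<2$. Their charts are one-dimensional, and their measures are not rectifiable. Thus Theorems \ref{thm:main} and \ref{thm:one} both fail for general PI spaces.
\end{example}

\appendix
\section{Laplacian comparison}\label{sec:appendix}

Laplacian comparison under synthetic Ricci bounds is due to Gigli \cite{Gi15}. Its usual forms assume that the norms are strictly convex or that geodesics do not branch. Lemma \ref{lem:laplacian} only asks for some vector field $b$, and the standard argument provides one without these assumptions.

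\begin{proof}[Proof of Lemma \ref{lem:laplacian}]
Let $A=B(z,R)$ and $\psi=\psi_z$, and take $\pi$ from Definition \ref{def:MCP}. Disintegrate $\pi$ into probability measures $\pi_y$ according to the endpoint $y=\gamma_1$. For a Lipschitz function $f$ and $0<t<1$, define
$$D_tf(y)=\int\frac{f(y)-f(\gamma_t)}{(1-t)\psi(y)}\,d\pi_y(\gamma),\qquad y\in A\setminus\{z\}.$$
The denominator is $d(y,\gamma_t)$. Hence $|D_tf|$ is bounded by the Lipschitz constant of $f$, and $\limsup_{t\to1}|D_tf|\leq\Lip f$ pointwise. Also $D_t\psi=1$.

Let $Df$ be the weak$^*$ limit of $D_tf$ in $L^\infty(A)$ as $t\to1$ along a fixed ultrafilter. Then $D$ is linear and $D\psi=1$. By Fatou's lemma, $|Df|\leq\Lip f$ almost everywhere.

On a chart $(U,\phi)$, put $b=(D\phi_1,\dots,D\phi_n)$. For each covector $\xi$ with rational coordinates,
$$|Df-\xi(b)|=|D(f-\xi\circ\phi)|\leq\|df-\xi\|\quad\text{a.e.\ on }U\cap A.$$
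Letting $\xi\to df(y)$ at each point $y$ shows that $Df=df(b)$. Taking $f=0$ shows that $\|b\|\leq1$.

Now let $u\geq0$ be Lipschitz, with compact support in $A\setminus\{z\}$. Apply \eqref{eqn:MCP} to
$$F=\frac u\psi\left(\frac{s(\psi/t)}{s(\psi)}\right)^{N-1}.$$
Since $\psi(\gamma_t)=t\ell(\gamma)$, the integrand on the left side of \eqref{eqn:MCP} equals $u(\gamma_t)/\ell(\gamma)$. It follows that
$$\int_AD_tu\,d\mu\geq\frac1{1-t}\int\frac u\psi\left(1-\left(\frac{s(\psi/t)}{s(\psi)}\right)^{N-1}\right)d\mu.$$
As $t\to1$, the right side tends to $-(N-1)\int u\,s'(\psi)/s(\psi)\,d\mu$. The lemma follows, because $s'(r)/s(r)\leq r^{-1}+\kappa$.
\end{proof}

\end{document}
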